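\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\def\Z{\mathbb Z}
\def\C{\mathbb C}
\def\F{\mathbb F}
\def\ch{{\rm ch}\,}
\def\End{{\rm End}\,}
\def\1{{\bf 1}}
\def\ha{\frac12}
\def\se{\frac1{16}}
\def\Fo{\mathcal F}
\def\S{\mathcal S}
\def\k{\mathfrak k}
\def\p{\mathfrak p}
\def\pf{\noindent{\bf Proof: \,}}
\def\eop{\mbox{ $\square$}\medskip}
\newcommand{\no}[1]{{:}#1{:}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\begin{document}

\begin{center}
{\Large\bf A short proof of the rationality of $L(\ha,0)$\\ over an arbitrary field}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The theorem of Dong and Ren that $L(\ha,0)_\F$ is rational with three irreducible modules if $\ch\F\ne2,7$ is proved without the structure theory of Verma modules, formulas for singular vectors, or contragredient modules. The irreducible modules are also classified if $\ch\F=7$.
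\end{abstract}

\section{Introduction}

The subject of this paper is the simple Virasoro vertex operator algebra $L(\ha,0)_\F$ over a field $\F$ with $\ch\F\ne2$. Here $L(c,h)_\F$ is the irreducible graded highest weight module with central charge $c$ and highest weight $h$.

For $\F=\C$ this algebra is rational by \cite{DMZ}, \cite{W}. The reason is that $L(0)$ can only take the values $0,\ha,\se$ on a singular vector, and no two of these differ by a nonzero integer. In characteristic $p$ the operator $L(0)$ records the degree only modulo $p$, so this argument is lost.

Dong and Ren \cite{DR} found that the result survives. Their theorem has two parts.
\begin{enumerate}
\item[(1)] If $\ch\F\ne7$, then $L(\ha,0)_\F$ is rational and has exactly three irreducible admissible modules, the $L(\ha,h)_\F$ with $h=0,\ha,\se$.
\item[(2)] If $\ch\F=7$, it has exactly two, the $L(\ha,h)_\F$ with $h=0,\ha$.
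\end{enumerate}
Their proof of (1) uses the Feigin--Fuchs description \cite{FF} of the maximal submodules of three Verma modules, explicit singular vectors, calculations with the modes of the singular vector of degree 6, and a duality argument. Later, Griffin \cite{G} treated fields of characteristic zero by base change and showed that the restricted Virasoro vertex algebras of \cite{JLM} are not rational. Characteristic 7 was studied further in \cite{DLR}, \cite{H}. We know of no other proof of (1) in positive characteristic.

Our proof of (1) repairs the characteristic zero argument. Like \cite{DR}, we realize $L(\ha,0)_\F$ as the even part of the free fermion. If $N$ is a power of $p$, then $(q-1)^N=q^N-1$. It follows that the operator counting the fermions in a given residue class modulo $N$ is a zero mode of the vertex operator algebra, so it acts on every module. These operators commute and detect the degree modulo $N$. For large $N$ they can take the place of $L(0)$. No result of \cite{DR} is used.

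Several ingredients have earlier sources. The Lie algebra of modes of quadratic vectors is studied over $\C$ in \cite{KWY}. Abe \cite{A} used zero modes of quadratic vectors to split extensions for $V_L^+$. Relations like those in Section 3 are used to remove generators in \cite{Lin}. Regrouping the modes of one fermion into several is a known device (cf.\ \cite{RT}).

Our proof of (2) is longer than the one in \cite{DR}, which we could not complete. Let $W$ be the subalgebra of the even fermion algebra $V$ generated by the Virasoro vector. The proof of \cite[Theorem 5.2]{DR} takes $V/W^\perp$ to be irreducible. This module is the graded dual of $W$, so the assertion is equivalent to the simplicity of $W$, which it is used to prove. We use instead the embedding of the Witt algebra in $G_2$ (cf.\ \cite{CE}) and the bosonic realization of $\widehat{sl}_2$ at level $-\ha$ \cite{FeF}. We do not decide rationality in characteristic 7. Numbered statements of \cite{DR} refer to the arXiv version of 2013.

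Section 2 fixes notation and recalls the fermionic modules. Section 3 identifies $L(\ha,0)_\F$ with $V$. Part (1) is proved in Section 4, and part (2) in Section 5.

\section{Basics}

Throughout, $p=\ch\F\ne2$. Vertex operator algebras over $\F$ are defined as in \cite[Section 2]{DR}, so the grading by degree is part of the structure. A module always means an admissible module $M=\oplus_{n\ge0}M(n)$, and rational means that every module is completely reducible.

For homogeneous $u$ we write $u[k]=u_{\deg u-1+k}$, which lowers degrees by $k$, and $o(u)=u[0]$. We set $D^{(i)}u=u_{-i-1}\1$. On every module $Y(D^{(i)}u,z)=\partial^{(i)}Y(u,z)$, where $\partial^{(i)}z^m=\binom mi z^{m-i}$. If a vertex operator algebra is generated by $\omega$, then submodules are the same as Virasoro submodules.

A vector is {\em singular} if it is killed by all $L(k)$ with $k>0$. The following lemma is standard (cf.\ \cite{FZ}, \cite{W}).

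\begin{lem}\label{zero}
Let $u=L(-n_1)\cdots L(-n_r)\1$ with $n_i\ge2$. There is a polynomial $P_u$ of degree at most $r$ such that $o(u)v=P_u(L(0))v$ for every singular vector $v$ in every module. If all $n_i=2$, then $P_u$ is monic of degree $r$.
\end{lem}

\pf The field $Y(u,z)$ is the normally ordered product of the fields $\partial^{(n_i-2)}Y(\omega,z)$. So $o(u)$ is a sum of multiples of monomials $L(k_1)\cdots L(k_r)$ with $\sum k_i=0$, and $L(0)^r$ has coefficient 1 if all $n_i=2$. Moving the positive modes to the right shows that each other monomial acts on $v$ as a polynomial in $L(0)$ of degree less than $r$. \eop

For $I=\Z+\ha$ or $\Z$, consider the Clifford algebra with generators $\psi_a$ ($a\in I$) and relations $\psi_a\psi_b+\psi_b\psi_a=\delta_{a+b,0}$. Let $\Fo(I)$ be the module induced from a vector $\1$ killed by the $\psi_a$ with $a>0$. Put $\psi(z)=\sum_a\psi_az^{-a-1/2}$. We use the antisymmetric normal ordering, so $\no{\psi_0\psi_0}=0$.

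On $\Fo=\Fo(\Z+\ha)$ we also write $e_m=\psi_{-m-1/2}$, so that $\psi(z)=\sum_{m\in\Z}e_mz^m$ and $e_me_n+e_ne_m=\delta_{m+n,-1}$. We recall the free fermion construction \cite{FFR}, \cite{Li}. The space $\Fo$ is a vertex operator superalgebra of central charge $\ha$ with $\omega=\ha e_1e_0\1$ and
\begin{equation}\label{Y}
Y(e_{m_1}\cdots e_{m_r}\1,z)=\no{\partial^{(m_1)}\psi(z)\cdots\partial^{(m_r)}\psi(z)}\qquad(m_i\ge0).
\end{equation}
The space $\Fo(\Z)$ is a parity-twisted $\Fo$-module on which $e_0\1$ acts by $\psi(z)$. All structure constants lie in $\Z[\ha]$, so both statements hold over $\F$.

Let $V=K_0$ and $K_{1/2}$ be the even and odd parts of $\Fo$, and let $K_{1/16}$ be the even part of $\Fo(\Z)$. These are $V$-modules. Each has a basis of vectors $v_S=\prod_{a\in S}\psi_{-a}\1$, where $S$ is a finite set of positive elements of $I$. In $K_0$ and $K_{1/2}$ the size of $S$ is even and odd, respectively. In $K_{1/16}$ we insert $\psi_0$ if the size is odd. The degree of $v_S$ is $\sum_{a\in S}a$, lowered by $\ha$ in $K_{1/2}$. The top $K_h(0)$ is spanned by $v_\emptyset$ or $v_{\{1/2\}}$, and $L(0)$ acts on it as $h$.

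Let $Q$ be the span of the vectors $e_me_n\1$ with $m,n\ge0$, and put $J_m=e_me_0\1$. By associativity, $s^{-1}+\sum_ms^mY(J_m,z)$ is $\psi(x)\psi(z)$ expanded at $x=z+s$. The contraction $\psi(x)\psi(z)-\no{\psi(x)\psi(z)}$ is $1/(x-z)$ on $\Fo$ and $(x+z)/(2\sqrt{xz}\,(x-z))$ on $\Fo(\Z)$. Setting $q=x/z$, we get an identity of power series in $q-1$:
\begin{equation}\label{gen}
q^{1/2}\sum_{m\ge0}(q-1)^mJ_m[k]=\sum_{a\in I}q^a\,\no{\psi_{-a}\psi_{a+k}}+\delta_{k,0}\,\rho .
\end{equation}
Here $\rho=0$ on $\Fo$, and $\rho=\dfrac{q^{1/2}-1}{2(q^{1/2}+1)}$ on $\Fo(\Z)$.

\begin{lem}\label{irr}
Each $K_h$ is irreducible under the operators $J_m[k]$.
\end{lem}

\pf For given $v$ and $k$, only finitely many $\no{\psi_{-a}\psi_{a+k}}\,v$ are nonzero. The series $q^a$ are linearly independent over $\F$. So by (\ref{gen}) a subspace stable under the $J_m[k]$ is stable under all $\psi_a\psi_b$. The operators $\psi_{-a}\psi_a$ separate the $v_S$, and products of the $\psi_a\psi_b$ carry any $v_S$ to a nonzero multiple of any other. \eop

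\begin{lem}\label{trans}
Modulo the vectors $D^{(i)}J_{m+n-i}$ with $i>0$ we have
$$e_me_n\1\equiv(-1)^n\binom{m+n}{n}J_{m+n},$$
and $J_{m+n}\equiv0$ if $m+n$ is even. In particular $Q$ is spanned by the $D^{(i)}J_m$ with $i\ge0$ and $m$ odd.
\end{lem}

\pf By (\ref{Y}), $\sum_{m,n}s^mt^ne_me_n\1=\sum_{i,m}t^i(s-t)^mD^{(i)}J_m$. This gives the first congruence. Applied to $e_0e_n\1=-J_n$, it gives the second. The last statement follows by induction on the degree. \eop

\section{The fermionic realization of $L(\ha,0)_\F$}

In this section and the next we assume that $p\ne7$. The first result is \cite[Theorem 4.3]{DR}. We prove it with a single family of relations.

\begin{thm}\label{omega}
The vertex operator algebra $V$ is generated by $\omega$. Consequently $K_h\cong L(\ha,h)_\F$ for $h=0,\ha,\se$, and $V\cong L(\ha,0)_\F$.
\end{thm}

\pf Let $W$ be the subalgebra generated by $\omega$. By Lemma \ref{irr} it suffices to show that $Q\subset W$. We use induction on the degree $d$. Since $W$ is stable under the $D^{(i)}$, the congruences of Lemma \ref{trans} in degree $d$ hold modulo $W$. So we only have to show that $J_{d-1}\in W$ for even $d\ge4$.

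Let $a+b=d-2$ with $a,b\ge1$. The operator $X=(J_a)_{-1}=\sum_{m+n=a}\binom ma\no{e_me_n}$ satisfies $X\1=J_a$ and, for $j\ge0$,
$$[X,e_j]=\Big(\binom{a+j+1}{a}-(-1)^a\binom{a+j}{a}\Big)e_{a+j+1}.$$
As $e_0^2=0$, we obtain
$$XJ_b=\Big(\binom{d-1}{a}-(-1)^a\binom{d-2}{a}\Big)J_{d-1}+\big(a+1-(-1)^a\big)e_be_{a+1}\1 .$$
The left side is in $W$ by induction. Lemma \ref{trans} and the identity $(a+1)\binom{d-1}{a+1}=(d-1)\binom{d-2}{a}$ give $\kappa_aJ_{d-1}\in W$, where
$$\kappa_a=\binom{d}{a+1}-(-1)^a\,d\binom{d-2}{a}\qquad(1\le a\le d-3).$$

It remains to find a nonzero $\kappa_a$. If $d=0$ in $\F$, let $N$ be the largest power of $p$ dividing $d$. Then $3\le N\le d/2$, and $\kappa_{N-1}=\binom dN\ne0$ by Lucas' theorem. If $d\ne0$ in $\F$, then $\kappa_1=d(3d-5)/2$ is nonzero unless $3d=5$ in $\F$. In that case $p\ne3$ and $d\ge6$, and
$$\kappa_2=-d(d-2)(d-4)/3=-7d/27\ne0 .$$
So $W=V$. By Lemma \ref{irr} each $K_h$ is now an irreducible graded Virasoro module with highest weight $h$. \eop

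\begin{cor}\label{cubic}
The operator $L(0)(L(0)-\ha)(L(0)-\se)$ kills every singular vector in every $V$-module.
\end{cor}

\pf We have
$$[L(-n),e_m]=\Big(m+\frac{n+1}2\Big)e_{m+n},\qquad 2L(-n)\1=\sum_{i>j\ge0,\ i+j=n-1}(i-j)e_ie_j\1 .$$
So in the basis $e_5e_0\1$, $e_4e_1\1$, $e_3e_2\1$ of $V_6$,
\begin{equation}\label{six}
\begin{gathered}
2L(-6)\1=(5,3,1),\qquad 4L(-4)L(-2)\1=(7,-5,0),\\
\tfrac12L(-3)^2\1=(2,0,-1).
\end{gathered}
\end{equation}
The determinant is $56\ne0$, so $L(-2)^3\1$ is a combination of these three vectors. By Lemma \ref{zero}, one monic cubic polynomial in $L(0)$ kills all singular vectors. The tops of the $K_h$ show that its roots are the three distinct elements $0,\ha,\se$. \eop

\section{Rationality of $L(\ha,0)_\F$}

We first show that relations among the modes of quadratic vectors may be checked on $\Fo$.

\begin{lem}\label{transfer}
The identity and the operators $u_n$ ($u\in Q$, $n\in\Z$) span a Lie algebra of operators on $\Fo$. For any $V$-module $M$, sending each of them to the corresponding operator on $M$ defines a homomorphism from this Lie algebra to $\End M$.
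\end{lem}

\pf By Lemma \ref{trans}, each $u_n$ is a combination of the $J_m[k]$ with $m$ odd, with coefficients that do not depend on the module. On $\Fo$,
$$[J_m[k],e_n]=\Big(\binom{n-k}{m}-\binom{-n-1}{m}\Big)e_{n-k}.$$
For odd $m$ the coefficient is $2\binom nm$ plus a combination of the $\binom nl$ with $l<m$. The functions $n\mapsto\binom nl$ from $\Z$ to $\F$ are linearly independent. Hence the identity and the $J_m[k]$ with $m$ odd are linearly independent on $\Fo$, and the map is well defined.

If $u,v\in Q$ and $i\ge0$, then $u_i\1=0$, and the displayed formula gives $u_iv\in Q+\F\1$. The commutator formula $[u_m,v_n]=\sum_i\binom mi(u_iv)_{m+n-i}$ holds on every module, so brackets are preserved. \eop

Given commuting operators $H_c$, we say that a vector $v$ has weight $\lambda$ if $H_cv=\lambda(c)v$ for all $c$. An operator $X$ has weight $\alpha$ if $[H_c,X]=\alpha(c)X$ for all $c$. The next proposition is the main step.

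\begin{prop}\label{key}
Fix $n\ge1$. There are finitely many operators $H_c$ in the span of the $o(u)$, $u\in V$, which commute on every module, and sets of weights $\Delta_1,\dots,\Delta_n$, with the following properties.
\begin{enumerate}
\item[(1)] Every $v_S$ is a weight vector.
\item[(2)] On every module and for $1\le k\le n$, the operator $L(-k)$ is a sum of operators of degree $k$ with weights in $\Delta_k$, and $L(k)$ is a sum of operators of degree $-k$ with weights in $-\Delta_k$.
\item[(3)] If $\lambda$ is a weight of some $K_h(j)$ with $j\le n$ and $\alpha\in\Delta_k$, then $\lambda+\alpha$ is not the weight of any $K_{h'}(0)$.
\end{enumerate}
\end{prop}

\pf If $p=0$, take the single operator $L(0)$ and $\Delta_k=\{k\}$.

Let $p>0$, and let $N>4n+9$ be a power of $p$. The ring
$$\F[[q-1]]/(q-1)^N=\F[q]/(q^N-1)$$
is the group algebra of $\Z/N\Z$. As $N$ is odd, each $a\in\ha\Z$ has a class in $\Z/N\Z$, and the image of $q^a$ is the corresponding group element. Define operators $X_k(c)$ on any module by
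\begin{equation}\label{defX}
q^{1/2}\sum_{m\ge0}(q-1)^mJ_m[k]\equiv\sum_{c\in\Z/N\Z}q^cX_k(c)\pmod{(q-1)^N},
\end{equation}
and put $H_c=X_0(c)$. By (\ref{gen}), on the modules $K_h$ we have
\begin{equation}\label{X}
X_k(c)=\sum_{a\in I,\ a\equiv c}\no{\psi_{-a}\psi_{a+k}}+\delta_{k,0}\,\rho(c),
\end{equation}
where $\rho(c)$ is the coefficient of $q^c$ in $\rho$. It is zero on $\Fo$. On $K_{1/16}$, put $t=q^{1/2}$. Since $t^N=1$,
$$\rho=\ha-\frac1{1+t}=-\ha\sum_{i=1}^{N-1}(-t)^i .$$
So on $K_{1/16}$ we have $\rho(c)\ne0$ for all $N-1$ nonzero classes $c$.

Define the function $\epsilon_a$ on $\Z/N\Z$ by $\epsilon_a(c)=\delta_{a,c}-\delta_{-a,c}$. By (\ref{X}), $\psi_{-a}$ has weight $\epsilon_a$. Hence $v_S$ has weight $\rho+\sum_{s\in S}\epsilon_s$, which proves (1). Also by (\ref{X}),
$$[H_c,X_k(b)]=\big(\epsilon_b(c)-\epsilon_{b+k}(c)\big)X_k(b),\qquad X_k(b)=-X_k(-b-k)$$
on $\Fo$. By Lemma \ref{transfer} these relations hold on every module. In particular the $H_c$ commute, and $X_k(b)=0$ if $2b+k\equiv0$. The coefficient of $q-1$ in (\ref{defX}) gives $2L(k)=\sum_bb\,X_k(b)$. So (2) holds with
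$$\Delta_k=\{\epsilon_a+\epsilon_b\mid a+b\equiv k,\ a\not\equiv b\}.$$

Suppose that (3) fails for a vector $v_S\in K_h(j)$, the weight $\alpha=\epsilon_a+\epsilon_b\in\Delta_k$, and the vector $v_T\in K_{h'}(0)$. Here $T$ is $\emptyset$ or $\{\ha\}$. Consider the integer-valued function
$$f=\sum_{s\in S}\epsilon_s-\sum_{s\in T}\epsilon_s+\epsilon_a+\epsilon_b .$$
If exactly one of the two modules is $K_{1/16}$, then $f$ reduces modulo $p$ to $\pm\rho$. This is impossible, because $S$ has at most $n+1$ elements and so $f$ is supported on at most $2(n+4)<N-1$ classes.

Otherwise $f\equiv0\pmod p$. The elements of $S\cup T$ and their negatives lie in distinct classes, so $\sum_S\epsilon_s-\sum_T\epsilon_s$ takes values in $\{0,\pm1\}$. So does $\epsilon_a+\epsilon_b$, as $a\not\equiv\pm b$. Thus $|f|\le2<p$, and $f$ vanishes identically. In $\Z/N\Z$ we get
$$0=\sum_cc\,f(c)=2\Big(\sum_{s\in S}s-\sum_{s\in T}s+k\Big).$$
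The right side is the class of an integer between $1$ and $4n+1<N$, a contradiction. \eop

We call the weights of the $K_h(0)$ the {\em top weights}. By Corollary \ref{cubic}, a homogeneous singular vector is a sum of singular $L(0)$-eigenvectors of the same degree, with eigenvalues among $0,\ha,\se$. By Theorem \ref{omega} and Lemma \ref{zero}, each $H_c$ acts on all singular vectors as one polynomial in $L(0)$. Therefore
\begin{equation}\label{top}
\text{the singular vectors of a module are spanned by vectors of top weight.}
\end{equation}

\begin{lem}\label{hw}
A $V$-module $M$ generated by a nonzero homogeneous singular eigenvector of $L(0)$ is isomorphic to one of the $K_h$.
\end{lem}

\pf Shift the grading so that the generator has degree 0. Its eigenvalue $h$ is $0$, $\ha$ or $\se$, and by Theorem \ref{omega} there is a graded surjection $M\to K_h$. Suppose that the kernel is nonzero, and let $n\ge1$ be its lowest degree. The kernel in degree $n$ consists of singular vectors, so by (\ref{top}) a top weight occurs in $M(n)$.

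On the other hand, $M(n)=\sum_{k=1}^nL(-k)M(n-k)$ and $M(n-k)\cong K_h(n-k)$. By Proposition \ref{key}(1) and (2), $M(n)$ is spanned by vectors of weights $\lambda+\alpha$ as in (3). None of these is a top weight, a contradiction. \eop

We can now prove the first part of the theorem of Dong and Ren.

\begin{thm}\label{main}
If $\ch\F\ne2,7$, then $L(\ha,0)_\F$ is rational. Up to isomorphism it has exactly three irreducible admissible modules, the $L(\ha,h)_\F$ with $h=0,\ha,\se$.
\end{thm}

\pf The $K_h$ are irreducible, and they are distinguished by their highest weights. Let $M$ be a module, and let $M'$ be the sum of its graded submodules that are isomorphic to some $K_h$ up to a shift of degree. It suffices to show that $M'=M$. Suppose not, and let $n$ be the least degree with $M'(n)\ne M(n)$. Apply Proposition \ref{key} with $\max(n,1)$.

For $j\le n$, the space $M'(j)$ is spanned by vectors of the finitely many weights $\lambda$ in Proposition \ref{key}(3). The space $M(n)/M'(n)$ consists of singular vectors of $M/M'$, so by (\ref{top}) it is spanned by vectors of top weight. Hence $M(n)$ is the direct sum of its generalized weight spaces, and there is $v\in M(n)\setminus M'(n)$ whose generalized weight $\mu$ is a top weight.

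For $1\le k\le n$, the vector $L(k)v$ is a sum of vectors of $M(n-k)=M'(n-k)$ with generalized weights $\mu-\alpha$, $\alpha\in\Delta_k$. These weights do not occur in $M'(n-k)$, by Proposition \ref{key}(3). So $v$ is singular. It is then a sum of singular eigenvectors of $L(0)$ in $M(n)$, and these lie in $M'$ by Lemma \ref{hw}. This contradicts the choice of $v$. \eop

\begin{rem}
The proof in \cite{DR} relies on Corollary 4.4 of that paper, which says that the maximal graded submodule of the Verma module of highest weight $0$ is generated by singular vectors of degrees $1$ and $6$. This fails for $p=3$. In degree $9$ the universal Virasoro vertex operator algebra has dimension $8$, and $V$ has dimension $5$. But a singular vector of degree $6$ generates at most two dimensions there, since $L(-1)^3=6D^{(3)}=0$.
\end{rem}

\section{The case $\ch\F=7$}

In this section $p=7$, and $W$ is the subalgebra of $V$ generated by $\omega$. Give $\Fo$ the bilinear form for which the $v_S$ are orthonormal. Then $e_m$ is adjoint to $e_{-m-1}$, and $L(k)$ is adjoint to $L(-k)$.

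Suppose that a graded space with such a form is generated from $\1$ by a family of homogeneous operators closed under adjoints. Then every graded stable subspace that vanishes in degree 0 lies in the radical of the form. In particular $L(\ha,0)_\F=W/R$, where $R$ is the radical of the form on $W$.

\begin{lem}\label{red}
Every irreducible $L(\ha,0)_\F$-module is isomorphic to $L(\ha,0)_\F$ or $L(\ha,\ha)_\F$. The latter is an $L(\ha,0)_\F$-module provided that $(u,J_{d-1})=0$ for all $u\in R$ whose degree $d$ is a positive multiple of $7$.
\end{lem}

\pf We have $4L(-2)^2\1=(5e_3e_0-3e_2e_1)\1$ and $2L(-4)\1=(3e_3e_0+e_2e_1)\1$. So $L(-2)^2\1=2L(-4)\1$. By Lemma \ref{zero}, one monic quadratic polynomial in $L(0)$ kills the singular vectors of all $W$-modules. The vectors $\1$ and $e_0\1$ show that its roots are $0$ and $\ha$. This gives the first statement.

Since $(L(-1)u,J_d)=d\,(u,J_{d-1})$, the hypothesis implies that $(u,J_{d-1})=0$ for $u\in R$ of any degree $d$. By (\ref{Y}),
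\begin{equation}\label{coef}
o(u)e_0\1=(-1)^d(u,J_{d-1})\,e_0\1 .
\end{equation}
So $o(u)$ kills $e_0\1$ for all $u\in R$. Let $M$ be the $W$-module generated by $e_0\1$. By the commutator formula, the $u_nv$ with $u\in R$ and $v\in M$ span a graded submodule whose top component is spanned by the $o(u)e_0\1$. This submodule is therefore proper, and $R$ acts as zero on the irreducible quotient $L(\ha,\ha)_\F$ of $M$. \eop

We verify the hypothesis by regrouping the modes. The fields
$$\chi_i(w)=\sum_{r\in\Z}e_{7r+i}w^r\qquad(0\le i\le6)$$
are seven free fermions, with $\chi_i$ dual to $\chi_{6-i}$. They give $\Fo$ a second vertex superalgebra structure, in which $e_{7r+i}$ has degree $r+\ha$. The vectors $[ij]=e_ie_j\1$ ($0\le j<i\le6$) are the currents of $so_7$ at level 1. The zero mode of $[ij]$ sends $e_k\1$ to $\delta_{j+k,6}\,e_i\1-\delta_{i+k,6}\,e_j\1$.

By (\ref{six}), $e_4e_1\1\in W$. So $W$ is stable under the modes
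$$\sum_{m+n=t}m\,\no{e_me_n}\qquad\text{and}\qquad\sum_{m+n=t}\binom m4n\,\no{e_me_n}$$
of $2\omega$ and $e_4e_1\1$. The coefficients depend only on $m$ and $n$ modulo 7. Hence each of the two operators is a combination of modes of the three currents $[ij]$ with $i+j\equiv t$, with coefficients $i-j$ and $\binom i4j-\binom j4i$, respectively. The table lists these coefficients and a basis of their span.
$$\begin{array}{c|c|c|c|ll}
t&\text{currents}&2\omega&e_4e_1\1&\multicolumn{2}{c}{\text{basis}}\\ \hline
0&[61],[52],[43]&(5,3,1)&(1,3,3)&[52],&y_-=5[61]+[43]\\
1&[10],[62],[53]&(1,4,2)&(0,2,1)&x_+=[10],&2[62]+[53]\\
2&[20],[63],[54]&(2,3,1)&(0,3,1)&[20],&3[63]+[54]\\
3&[30],[21],[64]&(3,1,2)&(0,0,5)&[64],&3[30]+[21]\\
4&[40],[31],[65]&(4,2,1)&(0,0,3)&x_-=[65],&2[40]+[31]\\
5&[50],[41],[32]&(5,3,1)&(0,1,0)&[41],&y_+=5[50]+[32]\\
6&[60],[51],[42]&(6,4,2)&(0,5,2)&x_0=-[60]-[51],&y_0=[51]-[60]-2[42]
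\end{array}$$
Thus $W$ is stable under all modes of these 14 currents, and each $L(k)$ is a combination of such modes. From now on vertex operators, modes and degrees refer to the second structure.

The triples $(x_+,x_0,x_-)$ and $(y_+,y_0,2y_-)$ are commuting $sl_2$-triples of levels 1 and 3. Let $\k$ be their span. As a $\k$-module, the span of the $e_i\1$ with $i=0,1,5,6$ is the tensor product of the two doublets.

Let $\p$ be the span of the other eight currents. The vector $[20]$ is killed by $x_+$ and $y_+$. Repeated application of $y_-$ takes it to nonzero multiples of $3[30]+[21]$, $2[40]+[31]$, $[41]$, and then to 0. The element $x_-$ takes these four currents to nonzero multiples of the remaining four. So $\p$ is the irreducible $\k$-module of dimension $2\cdot4$.

Let $\sigma$ be the automorphism that changes the signs of $\chi_2,\chi_3,\chi_4$. It preserves the form, and it is $1$ on $\k$ and $-1$ on $\p$. Let $B\subset W$ be the subalgebra generated by $\k$, and $B_1$ the subalgebra generated by $x_\pm$.

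We need some facts on lattice vertex algebras. By the boson--fermion correspondence over $\Z$ \cite{DKK}, the $\chi_i$ with $i\ne3$ generate the vertex superalgebra of the lattice with orthonormal basis $\theta_0,\theta_1,\theta_2$, where $\chi_i$ and $\chi_{6-i}$ correspond to $e^{\theta_i}$ and $e^{-\theta_i}$. The series $E(\mu,w)=\exp\sum_{n>0}\mu(-n)w^n/n$ is defined over $\Z$, is multiplicative in $\mu$, and satisfies $Y(e^\mu,w)e^{-\mu}=\pm w^{-(\mu,\mu)}E(\mu,w)\1$.

If $\mu_1,\dots,\mu_l$ is a basis of an even sublattice, then the subalgebra generated by the $e^{\pm\mu_i}$ contains all polynomials in the coefficients of the $E(\mu_i,w)$, applied to $\1$ \cite[Theorem 3.3]{DG}. The dual of this integral form is obtained by using the dual basis in the series $E$ \cite[Proposition 3.6]{DG}. Now $x_\pm$ are $e^{\pm\alpha}$ up to sign, where $\alpha=\theta_0+\theta_1$, and $E(\alpha/2,w)=E(\alpha,w)^{1/2}$ involves only powers of 2 in denominators. So the form is nondegenerate on $B_1$.

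\begin{lem}\label{even}
Every element of $W$ has the form $b+b'$ with $b\in B$ and $\sigma b'=-b'$.
\end{lem}

\pf Put $\xi=\theta_0-\theta_1+2\theta_2$. The modes of $[50]$ and $[32]$ commute, and
$$[50]_{-1}^2\1=0,\qquad[32]_{-1}^2\1=\pm e^{2\theta_2},\qquad[32]_{-1}^3\1=0 .$$
So $(y_+)_{-1}^3\1=\pm15e^{\xi}$, and $e^\xi\in B$. In the same way $e^{-\xi}\in B$. Since $\theta_0+\theta_2=(\alpha+\xi)/2$,
$$Y([20],w)[64]=\pm w^{-2}\big(E(\alpha,w)E(\xi,w)\big)^{1/2}\1\in B((w)).$$

For $a\in\k$ and $g,g'\in\p$ we have $a_1g=a_1g'=0$, and so
$$a_1Y(g,w)g'=wY(a_0g,w)g',\qquad a_0Y(g,w)g'=Y(a_0g,w)g'+Y(g,w)a_0g'.$$
Hence the tensors in $\p\otimes\p$ sent into $B((w))$ by $g\otimes g'\mapsto Y(g,w)g'$ are stable under the action of $\k$ on each factor separately. They include $[20]\otimes[64]$, so they are all of $\p\otimes\p$. The identity $Y(g,w)Y(g',t)\1=\sum_it^iD^{(i)}Y(g,w-t)g'$ then gives $g_mg'_n\1\in B$ for all $m,n$.

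Write $\hat\k$ and $\hat\p$ for the spans of the modes. As $[\hat\k,\hat\p]\subset\hat\p$, the space $B+U(\hat\k)\hat\p\1$ is stable under $\hat\k$ and $\hat\p$. It is therefore stable under the $L(k)$, and it contains $W$. \eop

Level 3 has a free field realization, because $3=-\ha$ in $\F$. Let $\S=\F[\beta_m,\gamma_m\mid m\ge0]$ be the vertex algebra generated by the fields $\sum_m\beta_mw^m$ and $\sum_m\gamma_mw^m$ of degree $\ha$, whose only nonzero commutators are $[\gamma_m,\beta_n]=\delta_{m+n,-1}$. The currents $\beta_0^2,\beta_0\gamma_0,\gamma_0^2$ span $sl_2$ at level $-\ha$, and $\beta_0,\gamma_0$ span a doublet (cf.\ \cite{FeF}).

\begin{lem}\label{boson}
The even part $\S^0$ of $\S$ is generated by these three currents.
\end{lem}

\pf Let $A$ be the subalgebra they generate. The $(-1)$-mode of a quadratic vector is multiplication by it, up to terms of lower polynomial degree. So it suffices to show that $A$ contains the quadratic vectors of each degree $m+1\ge2$. We use induction on $m$.

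As in Lemma \ref{trans}, $\beta_i\gamma_j\equiv(-1)^j\binom mj\beta_m\gamma_0$ modulo $A$ for $i+j=m$, and likewise for $\beta_i\beta_j$ and $\gamma_i\gamma_j$. The zero modes of the currents produce $\beta_m\beta_0$ and $\gamma_m\gamma_0$ from $\beta_m\gamma_0$. So we only need $\beta_m\gamma_0\in A$.

For $a+b=m-1$ with $a,b\ge0$, computing as in Theorem \ref{omega} gives
\begin{multline*}
(\beta_a\gamma_0)_{-1}(\gamma_b\beta_0)-(\beta_a\beta_0)_{-1}(\gamma_b\gamma_0)
=\Big(\binom ma+(-1)^a\binom{m-1}a\Big)\beta_m\gamma_0\\
-(-1)^a\binom{m-1}a\beta_0\gamma_m+\big(2a+2+(-1)^a\big)\beta_{a+1}\gamma_b .
\end{multline*}
The left side is in $A$, so $\kappa_a\beta_m\gamma_0\in A$, where
$$\kappa_a=\begin{cases}
\binom{m+1}{a+1}+2(-1)^a(m+1)\binom{m-1}{a}&\text{if $m$ is odd},\\[2pt]
\binom ma-\binom m{a+1}-2(-1)^am\binom{m-1}{a}&\text{if $m$ is even}.
\end{cases}$$
For odd $m$, $\kappa_0=3(m+1)$. If this is zero, then $\kappa_{N-1}\ne0$ for the largest power $N$ of 7 dividing $m+1$. For even $m$, $\kappa_0=1-3m$. If this is zero, then $m\equiv5\pmod 7$ and $\kappa_2=-60\ne0$. \eop

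\begin{thm}\label{seven}
If $\ch\F=7$, then up to isomorphism $L(\ha,0)_\F$ has exactly two irreducible admissible modules, $L(\ha,0)_\F$ and $L(\ha,\ha)_\F$.
\end{thm}

\pf We check the hypothesis of Lemma \ref{red}. Let $u\in R$ have degree $7r+7$ in the original grading, and put $J=e_{7r+6}e_0\1$. Write $u=b+b'$ as in Lemma \ref{even}. Then $b'$ is orthogonal to $B$ and to $J$. As $B\subset W$, the vector $b$ lies in the radical of $B$, and $(u,J)=(b,J)$. We may replace $b$ by its component of degree $r+1$. As in (\ref{coef}), $(b,J)$ is up to sign the coefficient of $e_0\1$ in $o(b)e_0\1$. So it suffices to show that $o(b)e_0\1=0$.

Give $\S$ the form with $(\1,\1)=1$ for which $\beta_m$ is adjoint to $\gamma_{-m-1}$ for all $m$. Distinct monomials are orthogonal, and those with at most two factors have nonzero norm. So the radical of $\S^0$ is spanned by monomials with at least four factors. The zero modes of such monomials kill $\beta_0$ and $\gamma_0$.

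Let $\mathcal V$ be the universal affine vertex algebra of $\k$ at levels $(1,3)$. It maps onto $B$, and by Lemma \ref{boson} onto $B_1\otimes\S^0$. In both images $\hat\k$ is closed under adjoints. The preimage in $\mathcal V$ of the radical of $B$ is a graded $\hat\k$-submodule that vanishes in degree 0. Its image in $B_1\otimes\S^0$ therefore lies in the radical of the product form. This radical is $B_1\otimes{\rm rad}\,\S^0$, since $B_1$ is nondegenerate. Hence, if $\tilde b\in\mathcal V$ is a homogeneous lift of $b$, then $o(\tilde b)$ kills the subspace
$$(\F e_0\1+\F e_5\1)\otimes(\F\beta_0+\F\gamma_0)\subset\Fo\otimes\S .$$

As in Lemma \ref{zero}, $o(\tilde b)$ acts on all vectors killed by the positive modes of $\k$ through one element of $U(\k)$. The displayed subspace and the span of the $e_i\1\in\Fo$ with $i=0,1,5,6$ both consist of such vectors, and they are isomorphic $\k$-modules. So $o(b)e_0\1=0$. \eop

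\end{document}
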